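\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dir}[1]{\overrightarrow{#1}}

\title{Homogeneity of small metric spheres in Busemann \(G\)-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C70; Secondary 53C23, 57N15, 57P05}
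\keywords{Busemann \(G\)-space, metric sphere, topological homogeneity,
ellipsoid, invertible space}

\begin{document}

\begin{abstract}
We prove that the small metric spheres of any Busemann \(G\)-space are
homeomorphic to one another and are topologically homogeneous, even on
pairs of points. Berestovskii, Halverson and Repov\v{s} obtained
homogeneity under a starlikeness assumption on balls, which is now known
not to hold in general. We assume nothing about the balls or the dimension.
The proof identifies the geodesics issuing from two nearby points by means
of an ellipsoid with these points as foci, and studies the holonomy of
these identifications. It follows that if one small sphere has one manifold
point, then all small spheres are topological spheres.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Busemann's \(G\)-spaces are the metric spaces in which geodesics behave
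locally like straight lines: they exist, they can be prolonged, and the
prolongation is unique~\cite{Busemann}. Each point \(c\) has a radius
\(\rho(c)>0\) below which the balls about \(c\) are geodesic cones over
their boundaries. We call the metric sphere \(S(c,s)\) \emph{small} if
\(0<s<\rho(c)\). These spheres determine the local topology of the space.
Accordingly, they have been central to the work on Busemann's conjecture
that finite-dimensional \(G\)-spaces are manifolds, including the proofs
in dimension three by Krakus~\cite{Krakus} and in dimension four by
Thurston~\cite{Thurston}. See \cite{HR} for a survey.

In an \(n\)-dimensional \(G\)-space, a small sphere is a homology
\((n-1)\)-manifold \cite{Thurston,BHR}, and for \(n\geq3\) it is homotopy
equivalent to \(S^{n-1}\) \cite{Gu}. Fujioka and Gu showed that it is a
topological sphere if the space has nonpositive curvature in Busemann's
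sense \cite[Theorem~7.13]{FGBNPC} or, more generally, if all sufficiently
small balls are convex \cite[Corollary~1.2]{FGConvex}. In general, however,
it has not been known whether small spheres with different centers are
homeomorphic, or whether a small sphere is topologically homogeneous.
The ambient space is homogeneous \cite[Theorem~2.5]{Thurston}, but this
does not answer either question, and neither would the statement that it
is a manifold. Indeed, by the double suspension theorem~\cite{Cannon},
\(\R^n\) with \(n\geq5\) is the open cone over the suspension of a
non-simply connected homology \((n-2)\)-sphere, and this suspension is not
homogeneous.

Berestovskii--Halverson--Repov\v{s} singled out the homogeneity of small
spheres as a key problem in this area \cite[Section~1]{BHR}. They called a
\(G\)-space \emph{locally \(G\)-homogeneous} if every point is the center
of a small ball that is starlike with respect to all points near its
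center. Under this assumption they proved that small spheres are
homogeneous and mutually homeomorphic \cite[Theorems~1.1 and~5.6]{BHR},
and they asked whether the assumption always holds
\cite[Question~9.1]{BHR}. Fujioka and Gu recently showed that it does not
\cite[Appendix~A]{FGConvex}, which left the general problem open.
Theorem~\ref{thm:main} settles it.

\begin{theorem}\label{thm:main}
Let \(X\) be a Busemann \(G\)-space, not assumed finite-dimensional.
Then all small spheres in \(X\) are homeomorphic to one compact space
\(L\), and \(L\) is topologically homogeneous. Moreover:
\begin{enumerate}[label=(\alph*)]
\item For every continuous function \(s\) on \(X\) with \(0<s<\rho\), the
first projection
\[
 \{(c,x)\in X\times X: d(c,x)=s(c)\}\longrightarrow X
\]
is a locally trivial fiber bundle with fiber \(L\).
\item If \(\dim X\geq2\), every ordered pair of distinct points of \(L\)
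is carried to every other such pair by a homeomorphism isotopic to the
identity.
\item If \(\alpha,\beta\colon[0,1]\to L\) are paths with
\(\alpha(t)\neq\beta(t)\) for all \(t\), there is an isotopy \(H_t\) of
\(L\) with \(H_0=\id\), \(H_t(\alpha(0))=\alpha(t)\) and
\(H_t(\beta(0))=\beta(t)\).
\item If \(\dim X\geq2\) and \(U,V\subset L\) are nonempty open sets,
there is a homeomorphism \(g\) of \(L\), isotopic to the identity, with
\(g(L\setminus U)\subset V\).
\end{enumerate}
\end{theorem}

Taking \(\beta\) antipodal to \(\alpha\) in (c) shows that \(L\) is
\emph{strongly topologically homogeneous} in the sense of \cite{BHR}:
every path is the track of a point under an isotopy. Part~(d) says that
\(L\) is invertible in the sense of Doyle--Hocking~\cite{DH}. It reduces
the recognition of all small spheres to a question at a single point.

\begin{corollary}\label{cor:one-point}
Suppose that some small sphere in a \(G\)-space \(X\) contains an open
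subset homeomorphic to \(\R^m\). Then every small sphere in \(X\) is
homeomorphic to \(S^m\), the closed balls they bound are
\((m+1)\)-cells, and \(X\) is a topological \((m+1)\)-manifold.
\end{corollary}

Thus the small spheres of a \(G\)-space are either all topological spheres
or all without manifold points. We do not decide whether the second
alternative can occur.

Finally, there are \(G\)-spaces in which the hypothesis of \cite{BHR}
fails for every ball. The following example sharpens that of
\cite[Appendix~A]{FGConvex}, where it fails for a dense set of centers.

\begin{proposition}\label{prop:example}
For every \(n\geq2\) there is a \(G\)-space metric on \(\R^n\), whose
geodesics are the affine lines, in which no closed ball is starlike with
respect to any point other than its center.
\end{proposition}

\subsection{Idea of the proof}

To compare the small spheres about nearby points \(c\) and \(p\), one
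looks for a set that is crossed exactly once by every geodesic issuing
from \(c\) and by every geodesic issuing from \(p\). In \cite{BHR} this
set is a sphere, and local \(G\)-homogeneity is what guarantees the single
crossing. We use instead the ellipsoid
\[
 \{x: d(c,x)+d(p,x)=a\},\qquad a>d(c,p).
\]
Along a geodesic issuing from \(c\), the first distance grows at unit
speed. The second can decrease at unit speed only if the geodesic is
heading for \(p\). Hence the ellipsoid is crossed exactly once, in every
\(G\)-space. This strict comparison of two distance functions is the one
behind the retraction inequalities of Krakus
\cite[Proposition~2.3 and Corollary~2.4]{Thurston} and the level-changing
motion of Fujioka--Gu \cite[Lemma~2.2]{FGDDP}. There it moves points within
one sphere. Here we apply it along whole geodesics and for both foci.

Each ellipsoid therefore gives a homeomorphism between the spaces of
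directions at its foci. Composing these homeomorphisms along closed chains
of points produces a group acting on one small sphere, in the same way
that perspectivities produce the group of projectivities of a line. If a
point \(b\) sees \(x\) and \(y\) in different directions, then some
ellipsoid through \(x\) and \(y\) has one focus at \(b\) and the other on
the segment \(xy\). So, up to our identifications, the pair of directions
from \(b\) to \(x\) and \(y\) does not depend on \(b\). Choosing \(b\)
collinear with two different targets then shows that the group is doubly
transitive. Part~(d) follows by letting an ellipsoid collapse onto the
segment between its foci.

\subsection{Conventions and basic terminology}

The open ball, closed ball and sphere of radius \(s\) about \(c\) are
denoted by \(U(c,s)\), \(B(c,s)\) and \(S(c,s)\). We say that \(y\) lies
\emph{between} \(x\) and \(z\) if \(d(x,y)+d(y,z)=d(x,z)\), allowing the
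points to coincide. A \emph{segment} is an isometric embedding of a compact
interval, or its image.

A \emph{\(G\)-space} is a metric space \(X\), with at least two points,
that satisfies Busemann's axioms \cite[Definition~2.1]{BHR}:
\begin{enumerate}[label=(\roman*)]
\item between any two distinct points lies a third point;
\item bounded infinite sets have accumulation points;
\item each \(w\in X\) has a radius \(\rho_w>0\) such that, whenever
\(x,y\in U(w,\rho_w)\) are distinct, \(y\) lies between \(x\) and some
point of \(U(w,\rho_w)\setminus\{x,y\}\);
\item if \(x\neq y\), if \(y\) lies between \(x\) and \(z_i\) for
\(i=1,2\), and if \(d(y,z_1)=d(y,z_2)\), then \(z_1=z_2\).
\end{enumerate}
The number \(\rho(w)\in(0,\infty]\) is the supremum of the radii \(\rho_w\)
allowed in (iii). We use the following standard consequences of the axioms
\cite[Remark~2.2, Lemma~3.2 and Proposition~3.3]{BHR}.
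\begin{enumerate}[label=(G\arabic*),ref=G\arabic*]
\item\label{G1} Any two points are joined by a segment, and closed balls
are compact.
\item\label{G2} The function \(\rho\) is either identically infinite or
\(1\)-Lipschitz.
\item\label{G3} If \(0<d(c,x)\leq t<\rho(c)\), then \(c\) and \(x\) are
joined by a unique segment, and it is the initial part of exactly one
segment of length \(t\) starting at \(c\). The ball \(B(c,t)\) is
homeomorphic to the cone over \(S(c,t)\).
\end{enumerate}
By uniqueness and the Arzel\`a--Ascoli theorem, the prolonged segment in
(\ref{G3}) depends continuously on \((c,x,t)\). In particular, for
\(0<s,t<\rho(c)\), radial projection \(S(c,s)\to S(c,t)\) is a
homeomorphism that depends continuously on \(c\), \(s\) and \(t\).

An \emph{isotopy} of a compact space is a homotopy through homeomorphisms.
Dimension is covering dimension and may be infinite.

\section{Directions and ellipsoids}\label{sec:ellipsoids}

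In this section we show that an ellipsoid is a cross-section for the
geodesics issuing from either of its foci. Fix a point \(o\in X\) and a
number \(r\) with \(0<10r<\rho(o)\), and put
\[
 D=B(o,2r),\qquad L=S(o,r).
\]
By (\ref{G2}), we have \(\rho(c)>8r\) for every \(c\in D\). This notation
remains in force through Section~\ref{sec:invertible}.

A \emph{direction} at \(c\in D\) is a segment \(\xi\colon[0,8r]\to X\) with
\(\xi(0)=c\). Let \(\Sigma_c\) be the set of directions at \(c\), and let
\(\Sigma=\bigcup_{c\in D}\Sigma_c\), with the uniform metric. These spaces
are compact. For \(0<t\leq8r\), the map \(\xi\mapsto\xi(t)\) is a
homeomorphism from \(\Sigma_c\) onto \(S(c,t)\).

If \(0<d(c,x)\leq8r\), we write \(\dir{cx}\) for the unique direction at
\(c\) that passes through \(x\). It depends continuously on \((c,x)\). For
\(x,y\in B(c,8r)\setminus\{c\}\), property (\ref{G3}) gives
\begin{equation}\label{eq:same-direction}
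 \dir{cx}=\dir{cy}
 \quad\Longleftrightarrow\quad
 |d(c,x)-d(c,y)|=d(x,y).
\end{equation}

The next lemma is the strict comparison mentioned in the introduction;
compare \cite[Lemma~2.2]{FGDDP}.

\begin{lemma}[strict comparison]\label{lem:strict}
Let \(c,p\in D\) and \(\xi\in\Sigma_c\). The function
\[
 u(t)=t+d(p,\xi(t)),\qquad 0\leq t\leq8r,
\]
is nondecreasing. If \(s<t\) and \(u(s)=u(t)\leq8r\), then \(u(s)=d(c,p)\).
\end{lemma}

\begin{proof}
The first assertion is the triangle inequality. For the second, we may
assume \(s>0\), since \(u(0)=d(c,p)\). Put \(x=\xi(s)\) and \(y=\xi(t)\).
The equality \(u(s)=u(t)\) says that
\[
 d(p,x)=d(p,y)+d(y,x).
\]
In particular \(x\neq p\). Since \(d(p,x)+s=u(s)\leq8r\), the point
\(c'=\dir{px}(u(s))\) is defined. It satisfies \(d(x,c')=s\) and
\[
 d(p,c')=d(p,y)+d(y,x)+d(x,c').
\]
The triangle inequality now forces \(x\) to lie between \(y\) and \(c'\).
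But \(x\) also lies between \(y\) and \(c\), and \(d(x,c)=s\). Axiom~(iv)
gives \(c'=c\). Hence \(d(p,c)=u(s)\).
\end{proof}

For \(c,p\in D\) and
\begin{equation}\label{eq:range}
 d(c,p)<a\leq8r,
\end{equation}
define the \emph{ellipsoid}
\[
 E^a_{c,p}=\{x\in X:d(c,x)+d(p,x)=a\}.
\]
The foci are allowed to coincide.

\begin{proposition}\label{prop:section}
Assume \eqref{eq:range}. Every \(\xi\in\Sigma_c\) meets \(E^a_{c,p}\) in
exactly one point, and this point depends continuously on \((c,p,a,\xi)\).
The maps
\[
 E^a_{c,p}\to\Sigma_c,\quad x\mapsto\dir{cx},
 \qquad\text{and}\qquad
 E^a_{c,p}\to\Sigma_p,\quad x\mapsto\dir{px},
\]
are homeomorphisms.
\end{proposition}

\begin{proof}
The point \(\xi(t)\) belongs to \(E^a_{c,p}\) exactly when \(u(t)=a\). Since
\[
 u(0)=d(c,p)<a\leq8r\leq u(8r),
\]
this equation has a solution, and Lemma~\ref{lem:strict} shows that it has
only one. If \((c_k,p_k,a_k,\xi_k)\to(c,p,a,\xi)\), then every accumulation
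point of the corresponding solutions \(t_k\) solves the limiting equation.
Uniqueness therefore gives continuity.

The ellipsoid is compact, lies in \(B(c,8r)\), and does not contain \(c\).
Thus \(x\mapsto\dir{cx}\) is defined and continuous on it. This map is
bijective by the first paragraph, so it is a homeomorphism. The roles of
\(c\) and \(p\) are symmetric.
\end{proof}

\section{Transfers and the bundle of small spheres}\label{sec:transfers}

We now use the ellipsoids to compare directions at different points.
This proves the first part of Theorem~\ref{thm:main} and provides the
homeomorphisms used for the rest.

\begin{definition}\label{def:transfer}
Assume \eqref{eq:range}. The \emph{transfer} through \(E^a_{c,p}\) is the
homeomorphism
\[
 \Theta^a_{c,p}\colon\Sigma_c\longrightarrow\Sigma_p,
 \qquad
 \Theta^a_{c,p}(\dir{cx})=\dir{px}\quad(x\in E^a_{c,p}).
\]
\end{definition}

Directly from the definition,
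\begin{equation}\label{eq:inverse}
 (\Theta^a_{c,p})^{-1}=\Theta^a_{p,c},
 \qquad
 \Theta^a_{c,c}=\id.
\end{equation}
By Proposition~\ref{prop:section}, \(\Theta^a_{c,p}(\xi)\in\Sigma\) is
jointly continuous in \((c,p,a,\xi)\). Consequently, if the foci and the
parameters of finitely many transfers vary continuously, subject to
\eqref{eq:range}, then their composite and its inverse are jointly
continuous. This is what we mean by a \emph{continuous family} of
composites of transfers.

\begin{proposition}\label{prop:bundle}
All small spheres in \(X\) are homeomorphic, and
Theorem~\ref{thm:main}(a) holds.
\end{proposition}

\begin{proof}
For \(c\in D\) we have \(d(o,c)<8r\), so \(\Theta^{8r}_{o,c}\) is defined.
Hence \(S(c,8r)\) is homeomorphic to \(L\). By radial projection, so is
every small sphere about \(c\). Since \(o\) was arbitrary, the homeomorphism
type of the small spheres is a locally constant function of the center.
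It is constant because \(X\) is connected.

Let \(s\) be a function as in (a). For \((c,\xi)\in D\times\Sigma_o\), let
\(F(c,\xi)\) be the radial projection to \(S(c,s(c))\) of the endpoint of
\(\Theta^{8r}_{o,c}(\xi)\). Then \((c,\xi)\mapsto(c,F(c,\xi))\) is a
continuous bijection from the compact space \(D\times\Sigma_o\) onto
\(\{(c,x):c\in D,\ d(c,x)=s(c)\}\). It is therefore a trivialization over
the neighborhood \(D\) of \(o\).
\end{proof}

We identify \(\Sigma_o\) with \(L\), so that \(x\in L\) corresponds to
\(\dir{ox}\). The \emph{holonomy group} \(\Gamma\) consists of all composites
\begin{equation}\label{eq:chain}
 \Theta^{a_k}_{c_{k-1},c_k}\circ\cdots\circ\Theta^{a_1}_{c_0,c_1},
 \qquad c_i\in D,\quad c_0=c_k=o.
\end{equation}
By \eqref{eq:inverse}, it is a group of homeomorphisms of \(L\).

\begin{lemma}\label{lem:isotopic}
Every element of \(\Gamma\) is isotopic to the identity.
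\end{lemma}

\begin{proof}
In \eqref{eq:chain}, first increase all the \(a_i\) continuously to \(8r\).
Then move each \(c_i\) to \(o\) along its segment to \(o\). The foci remain
in \(D\), which has diameter at most \(4r\), so \eqref{eq:range} holds
throughout. At the end every factor is \(\Theta^{8r}_{o,o}=\id\).
\end{proof}

Transfers preserve the two directions of a segment through their foci.

\begin{lemma}\label{lem:axis}
Let \(x,y\in D\), and let \(c,p\in D\) be interior points of the segment
\(xy\). For every \(a\) satisfying \eqref{eq:range},
\[
 \Theta^a_{c,p}(\dir{cx})=\dir{px},
 \qquad
 \Theta^a_{c,p}(\dir{cy})=\dir{py}.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the second identity. By
\eqref{eq:inverse}, we may assume that \(c\neq p\) and that \(p\) lies
between \(c\) and \(y\). Put \(\xi=\dir{cy}\) and \(\delta=d(c,p)\), so that
\(p=\xi(\delta)\). Since \(\delta<(a+\delta)/2<8r\), the point
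\(z=\xi((a+\delta)/2)\) lies on \(\xi\) beyond \(p\), and
\[
 d(c,z)+d(p,z)=\frac{a+\delta}{2}+\frac{a-\delta}{2}=a.
\]
Thus \(\Theta^a_{c,p}(\xi)=\dir{pz}\). The point \(y\) also lies on \(\xi\)
beyond \(p\), so \(\dir{pz}=\dir{py}\).
\end{proof}

\begin{remark}\label{rem:euclidean}
In Euclidean space, let \(\delta=d(c,p)>0\), and let \(\theta\) and
\(\theta'\) be the angles that \(\xi\) and \(\Theta^a_{c,p}(\xi)\) make with
the vector \(p-c\). The classical focal property of the ellipse gives
\[
 \tan\frac{\theta'}{2}=\frac{a+\delta}{a-\delta}\,\tan\frac{\theta}{2}.
\]
In this case the transfers are M\"obius transformations. We shall not use
this fact, but it indicates what to expect of \(\Gamma\) in general.
\end{remark}

\section{Moving pairs of directions}\label{sec:pairs}

The purpose of this section is to move one point of \(L\) to another while
fixing a third, with continuous dependence on all three points. The main
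step is to bring a pair of distinct directions into a standard position.

Call a triple \((b,x,y)\) of points of \(B(o,r)\) \emph{admissible} if
\[
 |d(b,x)-d(b,y)|<d(x,y).
\]
By \eqref{eq:same-direction}, this means that \(b\notin\{x,y\}\) and
\(\dir{bx}\neq\dir{by}\). Let \(m(x,y)\) denote the midpoint of the segment
\(xy\). Every point of this segment is within distance \(r\) of an
endpoint, so the segment lies in \(D\).

\begin{lemma}\label{lem:standard}
There is a continuous family of composites of transfers
\[
 \Phi_b^{x,y}\colon\Sigma_b\longrightarrow\Sigma_m,
 \qquad m=m(x,y),
\]
indexed by the admissible triples \((b,x,y)\), such that
\[
 \Phi_b^{x,y}(\dir{bx})=\dir{mx},
 \qquad
 \Phi_b^{x,y}(\dir{by})=\dir{my}.
\]
\end{lemma}

\begin{proof}
Set
\[
 \tau=\frac{d(x,y)+d(b,y)-d(b,x)}{2},
 \qquad
 a=\frac{d(x,y)+d(b,y)+d(b,x)}{2}.
\]
Admissibility gives \(0<\tau<d(x,y)\), so \(p=\dir{xy}(\tau)\) is an
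interior point of the segment \(xy\). We have \(0<a\leq3r\) and
\begin{equation}\label{eq:on-ellipsoid}
 d(b,x)+d(x,p)=a=d(b,y)+d(y,p).
\end{equation}
In particular \(d(b,p)\leq a\). If equality held, both \(x\) and \(y\) would
lie between \(b\) and \(p\). Then \(\dir{bx}=\dir{bp}=\dir{by}\), which is
excluded. Hence \(d(b,p)<a\), and \(\Theta^a_{b,p}\) is defined.

By \eqref{eq:on-ellipsoid}, the points \(x\) and \(y\) lie on \(E^a_{b,p}\).
Therefore \(\Theta^a_{b,p}\) sends \((\dir{bx},\dir{by})\) to
\((\dir{px},\dir{py})\). By Lemma~\ref{lem:axis}, \(\Theta^{8r}_{p,m}\) sends
the latter pair to \((\dir{mx},\dir{my})\). Define
\[
 \Phi_b^{x,y}=\Theta^{8r}_{p,m}\circ\Theta^a_{b,p}.
\]
Since \(a\), \(p\) and \(m\) are continuous functions of \((b,x,y)\), this is
a continuous family.
\end{proof}

The pair \((\dir{mx},\dir{my})\) does not involve \(b\). The next proof uses
this to replace \(y\) by the center \(o\).

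\begin{proposition}\label{prop:move}
There is a continuous family of elements \(g_{x;y,y'}\in\Gamma\), indexed by
\(x\in L\) and \(y,y'\in L\setminus\{x\}\), such that
\[
 g_{x;y,y'}(x)=x,\qquad g_{x;y,y'}(y)=y',\qquad g_{x;y,y}=\id.
\]
\end{proposition}

\begin{proof}
Let \(x,y\in L\) be distinct. Prolong the segment from \(y\) through \(o\)
to the point
\[
 b=\dir{yo}(3r/2).
\]
Then \(d(o,b)=r/2\), and \(o\) lies between \(b\) and \(y\). Put
\[
 \eta=\dir{bo}=\dir{by}.
\]
Since \(d(o,\eta(t))=|t-r/2|\), the only point of \(L\) on \(\eta\) is \(y\).
Hence \(\dir{bx}\neq\eta\), and the triples \((b,x,y)\) and \((b,x,o)\) are
admissible. The triple \((o,x,y)\) is admissible because
\(d(o,x)=d(o,y)\).

Let \(w=m(x,o)\), and define
\[
 G_{x,y}=\Phi_b^{x,o}\circ\bigl(\Phi_b^{x,y}\bigr)^{-1}\circ\Phi_o^{x,y}
 \colon\ \Sigma_o\longrightarrow\Sigma_w.
\]
This is a continuous family of composites of transfers. By
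Lemma~\ref{lem:standard}, the map \((\Phi_b^{x,y})^{-1}\circ\Phi_o^{x,y}\)
sends \((\dir{ox},\dir{oy})\) to
\[
 (\dir{bx},\dir{by})=(\dir{bx},\dir{bo}),
\]
and \(\Phi_b^{x,o}\) sends this pair to \((\dir{wx},\dir{wo})\). Thus
\[
 G_{x,y}(\dir{ox})=\dir{wx},
 \qquad
 G_{x,y}(\dir{oy})=\dir{wo}.
\]
Neither \(w\) nor the right-hand sides depend on \(y\). It follows that
\(g_{x;y,y'}=G_{x,y'}^{-1}\circ G_{x,y}\) belongs to \(\Gamma\) and has the
required properties.
\end{proof}

\begin{corollary}\label{cor:two-transitive}
If \(L\) has at least three points, then \(\Gamma\) acts transitively on the
ordered pairs of distinct points of \(L\).
\end{corollary}

\begin{proof}
Let \((x,y)\) and \((x',y')\) be two such pairs. If \(y'\neq x\), then
\(g_{y';x,x'}\circ g_{x;y,y'}\) carries the first to the second. If
\(y'=x\), choose \(z\in L\setminus\{x,y\}\). The map \(g_{y;x,z}\) carries
\((x,y)\) to \((z,y)\), and the previous case applies since \(y'\neq z\).
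\end{proof}

\begin{corollary}\label{cor:paths}
Theorem~\ref{thm:main}(c) holds.
\end{corollary}

\begin{proof}
By compactness, there is a subdivision \(0=t_0<\cdots<t_N=1\) such that
\(\alpha([t_i,t_{i+1}])\) and \(\beta([t_i,t_{i+1}])\) are disjoint for each
\(i\). Put \(H_0=\id\), and define inductively, for \(t\in[t_i,t_{i+1}]\),
\[
 H_t=g_{\beta(t);\,\alpha(t_i),\,\alpha(t)}
     \circ g_{\alpha(t_i);\,\beta(t_i),\,\beta(t)}\circ H_{t_i}.
\]
Both new factors are the identity at \(t=t_i\), so \(H_t\) is an isotopy.
They carry \((\alpha(t_i),\beta(t_i))\) first to \((\alpha(t_i),\beta(t))\)
and then to \((\alpha(t),\beta(t))\).
\end{proof}

\section{Invertibility and manifold points}\label{sec:invertible}

To complete the proof of the main theorem, we let the parameter \(a\)
decrease to the distance between the foci. The transfers then compress the
complement of one direction toward a single direction.

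\begin{lemma}\label{lem:collapse}
Let \(p\in L\), let \(K\subset\Sigma_o\setminus\{\dir{op}\}\) be compact,
and let \(W\) be a neighborhood of \(\dir{po}\) in \(\Sigma_p\). Then
\(\Theta^a_{o,p}(K)\subset W\) for all \(a>r\) sufficiently close to \(r\).
\end{lemma}

\begin{proof}
Suppose not. Then there are \(a_k\downarrow r\) and \(\xi_k\in K\) with
\(\Theta^{a_k}_{o,p}(\xi_k)\notin W\). Let \(z_k=\xi_k(t_k)\) be the point
where \(\xi_k\) meets \(E^{a_k}_{o,p}\). After passing to a subsequence,
\(\xi_k\to\xi\in K\) and \(t_k\to t\). The limit \(z=\xi(t)\) of the \(z_k\)
satisfies
\[
 d(o,z)+d(z,p)=r=d(o,p).
\]
If \(z\neq o\), then \(\xi=\dir{oz}=\dir{op}\), which is not in \(K\). So
\(z=o\). Hence \(\Theta^{a_k}_{o,p}(\xi_k)=\dir{pz_k}\) converges to
\(\dir{po}\), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:bundle} shows that all small spheres are homeomorphic
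to \(L\), and proves (a). Part~(c) is Corollary~\ref{cor:paths}.

The sphere \(L\) is nonempty, and with each point \(x\) it contains the
antipode \(\dir{xo}(2r)\neq x\). If \(L\) has exactly two points, it is
homogeneous. In that case all small balls are arcs by (\ref{G3}), so
\(\dim X=1\). We may therefore assume that \(L\) has at least three points.
Corollary~\ref{cor:two-transitive} and Lemma~\ref{lem:isotopic} then give
(b), and in particular homogeneity.

For (d), choose \(p\in U\) and put \(K=L\setminus U\). Since \(\Gamma\) is
transitive, there is \(f\in\Gamma\) that carries the point
\(\Theta^{8r}_{p,o}(\dir{po})\) into \(V\). Then
\[
 W=\bigl(f\circ\Theta^{8r}_{p,o}\bigr)^{-1}(V)
\]
is a neighborhood of \(\dir{po}\). By Lemma~\ref{lem:collapse}, for \(a\)
close to \(r\) the map
\[
 g=f\circ\Theta^{8r}_{p,o}\circ\Theta^a_{o,p}
\]
sends \(K\) into \(V\). It belongs to \(\Gamma\), so it is isotopic to the
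identity.
\end{proof}

The deduction of Corollary~\ref{cor:one-point} is the argument of
Doyle--Hocking~\cite{DH}. It uses Brown's generalized Schoenflies
theorem~\cite{Brown}: the closure of the bounded complementary domain of a
bicollared \((m-1)\)-sphere in \(\R^m\) is an \(m\)-cell.

\begin{proof}[Proof of Corollary~\ref{cor:one-point}]
By Theorem~\ref{thm:main}, \(L\) is a closed \(m\)-manifold. If \(L\) has
two points, then \(m=0\) and \(L\cong S^0\). Otherwise \(L\) is path
connected, because \(\Gamma\) is transitive and its elements are isotopic
to the identity. Then \(m\geq1\), and \(L\) is a circle if \(m=1\).

Suppose \(m\geq2\). Let \(V\subset L\) be an open set homeomorphic to
\(\R^m\), and let \(Q\subset V\) correspond to the closed unit ball. By
Theorem~\ref{thm:main}(d), some homeomorphism \(g\) of \(L\) carries
\(L\setminus\operatorname{int}Q\) into \(V\). Its image \(C\) is a compact
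subset of \(V\) with nonempty interior, and the frontier of \(C\) is the
bicollared sphere \(g(\partial Q)\). Hence \(C\) is the closure of the
bounded complementary domain of this sphere, and it is an \(m\)-cell.
Thus \(L\) is the union of two \(m\)-cells along their common boundary, so
\(L\cong S^m\).

In all cases the small spheres are homeomorphic to \(S^m\). The remaining
assertions follow from the cone structure in (\ref{G3}).
\end{proof}

\begin{remark}\label{rem:convex}
The hypothesis of Corollary~\ref{cor:one-point} can be checked in an
arbitrarily small part of \(X\). For example, the construction of a
manifold point on one small sphere in
\cite[Remark~2.3 and proof of Corollary~1.2]{FGConvex} requires convexity
of small balls only for centers in some nonempty open set. That paper then
passes to all small spheres by means of \cite{BHR}, using convexity at
every point. Corollary~\ref{cor:one-point} shows that convexity on the one
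open set is enough.
\end{remark}

\section{Balls that are starlike only about their centers}\label{sec:example}

We finish with the proof of Proposition~\ref{prop:example}. If a closed
ball is starlike with respect to a point \(q\) in the sense of \cite{BHR},
then \(q\) is an interior point, and the ball contains the segment from
\(q\) to each boundary point. As in \cite[Appendix~A]{FGConvex}, we destroy
this property by adding to the Euclidean metric terms that grow steeply
across hyperplanes. Here we use all rational hyperplanes, each at
infinitely many scales.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let \(\lambda_1,\lambda_2,\ldots\) be a sequence of nonconstant affine
functions on \(\R^n\) in which each such function with rational
coefficients occurs infinitely often. Put \(\varepsilon_k=5^{-k}\) and
\(\sigma(t)=\max\{-1,\min\{t,1\}\}\). Define inductively
\[
 M_k=1+\sum_{j<k}\operatorname{Lip}(f_j),\qquad
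 w_k=\frac{\varepsilon_k}{kM_k},\qquad
 f_k=\varepsilon_k\,\sigma\Bigl(\frac{\lambda_k}{w_k}\Bigr),
\]
where \(\operatorname{Lip}\) is the Euclidean Lipschitz constant. Set
\begin{equation}\label{eq:metric}
 d(x,y)=|x-y|+\sum_{k=1}^\infty|f_k(x)-f_k(y)|.
\end{equation}

The series converges uniformly, so \(d\) is a continuous metric, and it
dominates the Euclidean metric. It therefore induces the usual topology,
and its closed balls are compact. Each \(f_k\) is monotone on every affine
line. Hence \(y\) lies between \(x\) and \(z\) for \(d\) exactly when it
belongs to the affine segment from \(x\) to \(z\). Axioms (i)--(iv) follow,
with \(\rho\equiv\infty\). Since \(d(c,\cdot)\) increases strictly along the
rays from \(c\), the ball \(B(c,s)\) has interior \(U(c,s)\) and boundary
\(S(c,s)\).

Let \(q\in U(c,s)\setminus\{c\}\). Choose a rational affine function
\(\lambda\) with \(\lambda(c)<0<\lambda(q)\). The hyperplane
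\(\{\lambda=0\}\) meets the segment \(cq\), which lies in \(U(c,s)\). Since
\(n\geq2\), this hyperplane is connected and unbounded, so it contains a
point \(y\in S(c,s)\). Let \(k\) be an index with \(\lambda_k=\lambda\) and
\(w_k<\min\{-\lambda(c),\lambda(q)\}\); there are infinitely many of these.
The point
\[
 z_k=y+\frac{w_k}{\lambda(q)}\,(q-y)
\]
lies on the segment \(qy\), and
\[
 f_k(c)=-\varepsilon_k,\qquad f_k(y)=0,\qquad f_k(z_k)=\varepsilon_k.
\]

We compare \(d(c,z_k)\) with \(d(c,y)=s\) term by term in
\eqref{eq:metric}. The \(k\)th term of the series increases by
\(\varepsilon_k\). The Euclidean term and the terms with \(j<k\) together
change by at most
\[
 M_k|z_k-y|=\frac{C\varepsilon_k}{k},
 \qquad C=\frac{|q-y|}{\lambda(q)}.
\]
The terms with \(j>k\) together change by at most
\(2\sum_{j>k}\varepsilon_j=\varepsilon_k/2\). Consequently
\[
 d(c,z_k)-s\geq\varepsilon_k\Bigl(\frac12-\frac{C}{k}\Bigr),
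\]
which is positive for large \(k\). The segment from \(q\) to the boundary
point \(y\) thus leaves \(B(c,s)\), and the ball is not starlike with
respect to \(q\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHR}
V.~N. Berestovskii, D.~M. Halverson, and D.~Repov\v{s},
\emph{Locally \(G\)-homogeneous Busemann \(G\)-spaces},
Differential Geom. Appl. \textbf{29} (2011), 299--318; arXiv:1105.1439.

\bibitem{Brown}
M.~Brown,
\emph{A proof of the generalized Schoenflies theorem},
Bull. Amer. Math. Soc. \textbf{66} (1960), 74--76.

\bibitem{Busemann}
H.~Busemann,
\emph{The Geometry of Geodesics},
Academic Press, New York, 1955.

\bibitem{Cannon}
J.~W. Cannon,
\emph{Shrinking cell-like decompositions of manifolds. Codimension three},
Ann. of Math. (2) \textbf{110} (1979), 83--112.

\bibitem{DH}
P.~H. Doyle and J.~G. Hocking,
\emph{A characterization of Euclidean \(n\)-spaces},
Michigan Math. J. \textbf{7} (1960), 199--200.

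\bibitem{FGBNPC}
T.~Fujioka and S.~Gu,
\emph{Topological regularity of Busemann spaces of nonpositive curvature},
arXiv:2504.14455.

\bibitem{FGConvex}
T.~Fujioka and S.~Gu,
\emph{Busemann G-spaces with convex balls},
arXiv:2608.20800.

\bibitem{FGDDP}
T.~Fujioka and S.~Gu,
\emph{The disjoint disks property for Busemann \(G\)-spaces},
arXiv preprint, September 2026.

\bibitem{Gu}
S.~Gu,
\emph{On small metric spheres and local cone structures of Busemann
\(G\)-spaces},
Topology Proc. \textbf{54} (2019).

\bibitem{HR}
D.~M. Halverson and D.~Repov\v{s},
\emph{The Bing--Borsuk and the Busemann conjectures},
Math. Commun. \textbf{13} (2008), 163--184; arXiv:0811.0886.

\bibitem{Krakus}
B.~Krakus,
\emph{Any \(3\)-dimensional \(G\)-space is a manifold},
Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{16}
(1968), 737--740.

\bibitem{Thurston}
P.~Thurston,
\emph{\(4\)-dimensional Busemann \(G\)-spaces are \(4\)-manifolds},
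Differential Geom. Appl. \textbf{6} (1996), 245--270.

\end{thebibliography}

\end{document}
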